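\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}

\title{Strong Ramsey Games: A draw with six edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the strong Ramsey game $\cR^{(k)}(\cH,\aleph_0)$, two players alternately claim $k$-subsets of $\mathbb{N}$, each trying to be the first to own a copy of a given finite $k$-uniform hypergraph $\cH$. Hefetz, Kusch, Narins, Pokrovskiy, Requil\'e and Sarid proved that this game is a draw for some $5$-uniform $\cH$, although the first player wins on every large finite board.

We give a short and self-contained proof of their theorem. Our hypergraph has six edges and comes from the proper $3$-edge-colouring of $K_4$. The structural information we need follows from the fact that three edges of $K_4$ form a star, a path or a triangle.
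\end{abstract}

\section{Introduction}

In a \emph{strong positional game}, two players, FP (the first player) and SP (the second player), alternately claim elements of a board and race to occupy a winning set. Such games have been studied since the work of Hales and Jewett~\cite{HJ} and of Erd\H{o}s and Selfridge~\cite{ES}; for background, see the books~\cite{Beck, HKSS}.

Let $\cH$ be a finite $k$-uniform hypergraph. In the \emph{strong Ramsey game} $\cR^{(k)}(\cH,\aleph_0)$, a move consists of claiming one unclaimed edge of $K^k_{\mathbb{N}}$, the complete $k$-uniform hypergraph on $\mathbb{N}$. Whoever first owns all edges of a copy of $\cH$ wins, and the game is a \emph{draw} if neither player can force a win in finitely many moves. On a large finite complete board FP wins, because strategy stealing excludes a win for SP and Ramsey's Theorem excludes a draw. On the infinite board this reasoning breaks down, as play may never end. Whether FP still wins when $\cH$ is a complete graph is a well-known problem of Beck~\cite{Beck}. For general $\cH$, Hefetz, Kusch, Narins, Pokrovskiy, Requil\'e and Sarid showed that he need not.

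\begin{theorem}[\cite{HKNPRS}] \label{th::main}
The game $\cR^{(5)}(\cH,\aleph_0)$ is a draw for some $5$-uniform hypergraph $\cH$.
\end{theorem}

The proof in~\cite{HKNPRS} derives a draw from six properties of $\cH$ and then verifies them for a hypergraph with nine edges. One of them says that $\cH$ stays rigid when any two edges are deleted, and its verification takes eight lemmata. Later, David, Hartarsky and Tiba~\cite{DHT} found a $4$-uniform example. Bowler and Ortm\"uller~\cite{BO} found $3$-uniform examples, building in part on work of Ai, Gao, Xu and Yan~\cite{AGXY} on games with two boards. These later hypergraphs have at least nine edges. They are formed by adding the same one or two vertices to all edges of a graph, and the proofs have to follow FP's progress on many overlapping graph boards.

In this paper we give a simpler proof of Theorem~\ref{th::main}. The overall plan is the one introduced in~\cite{HKNPRS}: SP builds most of a copy of $\cH$ away from FP's first edge, parries threats for as long as FP makes them, and then uses a vertex of degree $2$ to make threats forever. As in~\cite{DHT, AGXY, BO}, we allow FP to obstruct SP's construction. The new ingredient is a highly symmetric hypergraph with six edges, any three of which nearly determine either its structure or its vertex set. One observation then replaces the rigidity analysis, and one lemma shows that the edges FP spends on blocking are of no use to him.

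Section~\ref{sec::notation} defines the hypergraph. Section~\ref{sec::sufficient} shows that SP can draw if the position after four rounds satisfies three conditions, and Section~\ref{sec::opening} shows how he reaches such a position. We close with some remarks in Section~\ref{sec::remarks}.

\section{Notation and terminology} \label{sec::notation}

We write unions by juxtaposition, so that $ABx = A \cup B \cup \{x\}$. Let $A,B,C,D$ be disjoint sets of size two, called \emph{blocks}, and let $x,y,z$ be three further vertices, called \emph{colours}. From now on, $\cH$ is the hypergraph on these $11$ vertices with edges
\[
ABx,\quad CDx,\qquad ACy,\quad BDy,\qquad ADz,\quad BCz.
\]
We think of $\cH$ as a properly edge-coloured $K_4$ whose vertices are the blocks, and accordingly speak of its stars, paths, triangles and $4$-cycles.

A \emph{copy} always means a copy of $\cH$ in $K^5_{\mathbb{N}}$. An edge is \emph{free} if it is unclaimed, and a vertex is \emph{fresh} if it lies in no claimed edge. A \emph{threat} is a copy in which five edges belong to FP and the sixth is free. If there is no threat, then FP cannot win in his next move.

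\begin{observation} \label{obs}
The following statements hold.
\begin{description}
\item[(1)] Two edges of a copy meet in a block or in a colour. In particular, they never share exactly $0$ or $4$ vertices.
\item[(2)] Three edges of a copy form a star, a path or a triangle, and miss $0$, $1$ or $2$ of its vertices, respectively. Hence they have the same shape in every copy containing them.
\item[(3)] A triangle determines three blocks and all the colours. Thus the copies containing $ABx$, $ACy$, $BCz$ differ only in the choice of $D$.
\item[(4)] A path of three edges determines all the blocks and two colours. Thus the copies containing $ABx$, $BCz$, $CDx$ differ only in the choice of $y$.
\end{description}
\end{observation}

\begin{proof}
Parts (1) and (2) are read off the definition. In (3), the pairwise intersections are $A,B,C$, and removing them from the three edges leaves $x,y,z$. In (4), the pairwise intersections are $B,C,\{x\}$, and removing them leaves $A,\{z\},D$.
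\end{proof}

Any four edges of $K_4$ include a path of three edges, so four edges of a copy determine its blocks and cover them.

By (4), a copy containing three edges of the $4$-cycle $\cK = \{ABx, BCz, CDx, ADz\}$ consists of $\cK$ and two edges $ACu$, $BDu$, for some $u \notin V(\cK)$. We call two such edges \emph{diagonals} of $\cK$ and \emph{partners} of each other, and we use the same terms for any $4$-cycle of any copy. A diagonal is \emph{closed} if FP owns it and SP owns its partner. Two closed diagonals of $\cK$ are not partners, so they share $0$ or $4$ vertices. Therefore
\begin{equation} \label{eq::diag}
\text{no copy contains two closed diagonals of the same $4$-cycle.}
\end{equation}

\section{Sufficient conditions for a draw} \label{sec::sufficient}

Let $e_1,\ldots,e_4$ denote FP's first four edges, in order. The letters $A,B,C,D,x,y,z$ now refer to the copy which SP is building.

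\begin{theorem} \label{th::sufficient}
Suppose that after four rounds SP owns $ABx$, $ACy$, $BCz$ and $ADz$, and that the two remaining edges $b_1 = BDy$ and $b_2 = CDx$ of his copy satisfy the following.
\begin{description}
\item[(i)] $b_1 \cup b_2$ is disjoint from $e_1$, and $D$ is disjoint from $e_1 \cup \dots \cup e_4$.
\item[(ii)] If a copy contains $e_1,\ldots,e_4$, then none of its blocks is a subset of $b_1$ or of $b_2$.
\item[(iii)] If no copy contains $e_1,\ldots,e_4$, then every copy containing $e_2,e_3,e_4$ contains both or neither of $b_1,b_2$.
\end{description}
Then SP can prevent FP from winning.
\end{theorem}

\noindent\emph{Proof.} By (i), both $b_1$ and $b_2$ are free. SP plays in two stages, the first of which may last forever.

\medskip

\noindent\textbf{Stage I:} If FP claims one of $b_1,b_2$, then SP claims the other. If FP claims a different edge and creates a threat, then SP claims the free edge of that threat. At the first move of FP which is of neither kind, called his \emph{quiet move}, SP passes to Stage II.

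\medskip

\noindent\textbf{Stage II:} If $b_1$ and $b_2$ are still free, then SP claims $b_1$, demanding the reply $b_2$. Now each player owns one of these edges. Exchanging the names $(B,y)$ and $(C,x)$ if necessary, we may assume that SP owns $BDy$ and FP owns $CDx$. In every further move, SP picks a fresh vertex $w$ and claims $ABw$, demanding the reply $CDw$. If FP ever fails to make a demanded reply, then SP claims that edge and completes a copy.

\medskip

Call an edge of FP \emph{forced} if it is a reply $CDw$ in Stage II, or if it is one of $b_1,b_2$ and SP owns the other. Forced edges are disjoint from $e_1$, and any two of them share four vertices. Call an edge of FP \emph{active} if it is one of $e_1,\ldots,e_4$, or if SP has answered it by the second rule of Stage I. We will see that the following property is maintained.
\begin{description}
\item[$(*)$] Either the only active edges are $e_1,\ldots,e_4$, or the active edges form a $4$-cycle $\cK$ together with some of its closed diagonals, where $\cK$ contains at least three of $e_1,\ldots,e_4$.
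\end{description}
Note that in the second alternative $e_1,\ldots,e_4$ lie in a copy containing $\cK$.

\begin{lemma} \label{lem::forced}
Suppose that $(*)$ holds and that at most one edge of FP is neither active nor forced. Then no threat contains a forced edge.
\end{lemma}

\begin{proof}
Suppose that a threat $\cT$ contains a forced edge $h$. By Observation~\ref{obs}(1), $\cT$ contains neither $e_1$ nor a second forced edge. Since five of its edges belong to FP, it contains three active edges $f_1,f_2,f_3$, all different from $e_1$.

Assume first that no copy contains $e_1,\ldots,e_4$. Then $\{f_1,f_2,f_3\} = \{e_2,e_3,e_4\}$ by $(*)$. If $h$ were a reply $CDw$, then these edges would miss the three vertices of $Dw$, contrary to Observation~\ref{obs}(2). So $h \in \{b_1,b_2\}$, and by (iii) $\cT$ contains both $b_1$ and $b_2$. This is impossible, as SP owns one of them.

Assume now that a copy $\cH_1$ contains $e_1,\ldots,e_4$. We claim that $f_1,f_2,f_3$ do not cover $D$, and that they lie in a copy with the same blocks as $\cH_1$. This is clear in the first alternative of $(*)$. In the second, at most one $f_i$ is a diagonal by~\eqref{eq::diag}, so all three lie in a copy containing $\cK$. This copy has the same blocks as $\cH_1$ by Observation~\ref{obs}(4). Moreover, $V(\cK) \subseteq e_1 \cup \dots \cup e_4$ avoids $D$, and a diagonal has only one vertex outside $V(\cK)$. This proves the claim.

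Since $D \subseteq h$, the edges $f_1,f_2,f_3$ miss a vertex of $\cT$, so they form a path or a triangle. By Observation~\ref{obs}(3) and (4), at least three of the four blocks of $\cT$ are blocks of $\cH_1$. The edge $h$ contains two blocks of $\cT$, and hence a block of $\cH_1$. This block is covered by $e_1,\ldots,e_4$, so it contains none of the vertices $w$ picked in Stage II. It is therefore a subset of $b_1$ or of $b_2$, contrary to (ii).
\end{proof}

\begin{lemma} \label{lem::defence}
SP can follow Stage I. After each of his moves in this stage, $(*)$ holds and there is no threat.
\end{lemma}

\begin{proof}
After four rounds, $(*)$ holds and there is no threat. Suppose that this is so when FP claims an edge $f$ in a move which is not quiet. This move does not win, and every threat it creates contains $f$.

If $f \in \{b_1,b_2\}$, then SP's reply makes $f$ a forced edge, so no threat remains by Lemma~\ref{lem::forced}.

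Otherwise $f$ creates a threat. By Lemma~\ref{lem::forced}, every threat contains $f$ and four active edges. In the first alternative of $(*)$, these five edges are $e_1,\ldots,e_4,f$. Like any five edges of a copy, they form a $4$-cycle $\cK$ and a diagonal $d$. In the second alternative, every threat contains three edges of $\cK$ by~\eqref{eq::diag}, and hence all of $\cK$, so the new edge $d := f$ is a diagonal of $\cK$. In both cases the only threat consists of $\cK$, $d$ and the partner of $d$. SP claims this partner, after which $(*)$ holds and there is no threat. The partner contains two blocks of a copy containing $e_1,\ldots,e_4$, so by (ii) it is neither $b_1$ nor $b_2$. Thus, in Stage I, these two edges stay free until FP claims one of them.
\end{proof}

By Lemma~\ref{lem::defence}, FP does not win in Stage I. If Stage II is reached, then $(*)$ holds throughout it, and there is no threat when it begins. As long as there is no threat, FP must make the demanded reply or lose. His reply is a forced edge, and the edge of his quiet move is the only one which is neither active nor forced. By Lemma~\ref{lem::forced}, the reply creates no threat. Hence FP never wins. \hfill $\Box$

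\section{An explicit opening} \label{sec::opening}

\begin{lemma} \label{lem::opening}
SP can play his first four moves so that the hypotheses of Theorem~\ref{th::sufficient} hold.
\end{lemma}

\begin{proof}
SP first claims an edge $p$ disjoint from $e_1$. After seeing $e_2 \neq p$, he writes $p = ABx$ in such a way that
\begin{equation} \label{eq::label}
A \not\subseteq e_2, \qquad \text{and also } B \not\subseteq e_2 \text{ if } |p \setminus e_2| \geq 2.
\end{equation}
In his next two moves he claims $ACy$ and $BCz$, choosing the new vertices fresh each time. After $e_4$ is claimed, he picks a set $D$ of two fresh vertices. His fourth move will be one of the three \emph{candidates}
\[
ADz, \qquad BDy, \qquad CDx,
\]
and the other two will be $b_1$ and $b_2$. His triangle is invariant under permutations of $(A,z)$, $(B,y)$, $(C,x)$. So, after renaming, any choice gives a position of the required form which satisfies (i). It remains to secure (ii) and (iii).

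\medskip

\noindent\textbf{Case 1: no copy contains $e_1,\ldots,e_4$.} If a copy contains $e_2,e_3,e_4$ and a candidate, then $e_2,e_3,e_4$ miss its two vertices in $D$. They therefore form a triangle, and $D$ is the fourth block. By Observation~\ref{obs}(3), there is at most one such copy. If there is none, then any choice satisfies (iii). Otherwise, some two of the three candidates are both in this copy or both outside it, and SP lets them be $b_1$ and $b_2$.

\medskip

\noindent\textbf{Case 2: some copy contains $e_1,\ldots,e_4$.} All such copies have the same four blocks. These are covered by $e_1,\ldots,e_4$, so they avoid $D$. Hence a block contained in a candidate lies in one of the disjoint triples $Az$, $By$, $Cx$. We show that at most one of the four blocks does so. Then two candidates contain none of the blocks, and SP secures (ii) by letting them be $b_1$ and $b_2$.

Two of the blocks lie in $e_1$, which misses the triples. Suppose that each of the other two, $P$ and $Q$, lies in a triple. Since $e_2$ avoids $C$, $y$ and $z$, and $A \not\subseteq e_2$, the only pair which can lie both in $e_2$ and in a triple is $B$. So $e_2$ does not contain both $P$ and $Q$. By Observation~\ref{obs}(1), it does not contain both blocks of $e_1$ either. Thus $e_2$ contains one of $P,Q$, which must equal $B$, and one block of $e_1$. The latter is disjoint from $p$, so $|p \setminus e_2| = |e_2 \setminus p| \geq 2$. As $B \subseteq e_2$, this contradicts~\eqref{eq::label}.
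\end{proof}

\begin{proof}[Proof of Theorem~\ref{th::main}]
By Lemma~\ref{lem::opening} and Theorem~\ref{th::sufficient}, SP has a strategy which prevents FP from winning. By the usual strategy stealing argument, FP can use it to prevent SP from winning: he pretends that his opponent has already claimed some edge, and imagines a new one whenever the imaginary edge is really claimed. Hence the game is a draw.
\end{proof}

\section{Concluding remarks and open problems} \label{sec::remarks}

The blocks may have any common size $t \geq 2$. Two edges of a copy then never share exactly $0$ or $2t$ vertices, three edges miss $0$, $1$ or $t$ vertices, and with these numbers the proof is unchanged. So for every odd $k \geq 5$ there is a $k$-uniform hypergraph with six edges whose strong Ramsey game is a draw. We do not know whether fewer edges can suffice.

\begin{question}
Is $\cR^{(k)}(\mathcal{F},\aleph_0)$ a draw for some $k$ and some $k$-uniform hypergraph $\mathcal{F}$ with at most five edges?
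\end{question}

For $t = 1$ the hypergraph is the Fano plane with one line removed. Blocks and colours then have the same size, and Observation~\ref{obs} fails. Our argument therefore does not recover the results of~\cite{DHT, BO} in uniformities $4$ and $3$. To our knowledge, the question from~\cite{HKNPRS} of whether a draw can occur in uniformity $2$ remains open.

\end{document}
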